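\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Gaussian density bounds for the 2D stochastic Navier-Stokes equations]
{Smooth densities and two-sided Gaussian bounds for the two dimensional
stochastic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vorticity $\xi$ of the Navier-Stokes equations on the two
dimensional torus, driven by an additive Gaussian noise which is white in time
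and has spatial covariance comparable to $(-\Delta)^{-b}$. Every $b>0$ is
allowed. We first prove that the supremum of $|\xi|$ has Gaussian tails. We then
show that the values of $\xi$ at finitely many distinct space-time points have a
$C^\infty$ joint density, bounded above and below by Gaussian functions on the
whole space. The bounds are uniform under forward time shifts and also hold in
the stationary regime.
\end{abstract}

\maketitle

\section{Introduction}

When a stochastic partial differential equation has a continuous solution, one
can ask how the values of the solution at given points are distributed: whether
they have a density, how regular it is, and how large it is. For heat equations
with smooth bounded coefficients, Malliavin calculus yields smooth densities
with Gaussian upper and lower bounds (see \cite{KH,NQ,Nualart}). The purpose of
this paper is to obtain such bounds for the vorticity of a viscous fluid, whose
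equation has a quadratic and non local nonlinearity.

On the torus $D=\R^2/(2\pi\mathbb Z)^2$, the Navier-Stokes equations with unit
viscosity and random force $\mathsf n$ read
\[
\partial_t v+(v\cdot\nabla)v-\Delta v+\nabla\pi=\mathsf n,\qquad \nabla\cdot v=0 .
\]
The vorticity $\xi=\nabla^\perp\cdot v$ determines the velocity through the
Biot-Savart law $v=K\xi$, and it solves
\begin{equation}\label{vort}
{\rm d}\xi+(K\xi\cdot\nabla\xi-\Delta\xi)\dd t={\rm d}w,\qquad \xi(0)=\xi_0 .
\end{equation}
Here $w$ is a Wiener process with zero spatial mean. Throughout the paper we
assume that its covariance $Q$ satisfies, in the sense of quadratic forms,
\begin{equation}\label{Q}
\lambda^{-1}(-\Delta)^{-b}\le Q\le\lambda(-\Delta)^{-b}
\qquad\text{for some } b>0,\ \lambda\ge1 .
\end{equation}
The operator $Q$ need not commute with $\Delta$. We understand \eqref{vort} in
the mild sense:
\begin{equation}\label{mild}
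\xi(t)=e^{t\Delta}\xi_0-\int_0^te^{(t-s)\Delta}\nabla\cdot\big(\xi(s)K\xi(s)\big)\dd s
+\int_0^te^{(t-s)\Delta}\dd w(s).
\end{equation}

For $Q=(-\Delta)^{-b}$ and continuous $\xi_0$, Ferrario and Zanella \cite{FZ}
proved that \eqref{mild} has a unique space-time continuous solution if $b>0$,
and that $\xi(t,x)$, $t>0$, has an absolutely continuous law if $b>1$. They
work with a truncated equation, and observe that this does not give smoothness
of the density. For covariances which are powers of the Laplacian, Coe, Hairer
and Tolomeo \cite{CHT} later showed that the invariant measure and the
transition probabilities are equivalent to a Gaussian measure. This gives, for
all $b>0$, an almost everywhere positive joint density for values taken at a
single time. Equivalence of measures does not control the regularity or the size
of that density. Moreover, a remark in \cite[Section 2]{CHT} indicates that
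equivalence should fail for some $Q$ satisfying \eqref{Q}.

Other works concern finite dimensional projections of the solution under
degenerate forcing. Mattingly and Pardoux \cite{MP} obtained smooth and strictly
positive densities when finitely many Fourier modes are forced; see also
\cite{AKSS,HM,GHM}. Positivity is qualitative in these results. As for tails,
exponential moments of the energy and, for regular noise, of the enstrophy are
classical (see \cite{KS}), and moment bounds for $\|\xi\|_{L^\infty}$ with regular
noise are given in \cite{GSV}. We know of no earlier Gaussian bound, from above
or from below, for the density of $\xi(t,x)$.

In the first part of the paper we show that $\|\xi\|_{L^\infty}$ grows at most
linearly under Cameron-Martin shifts of the noise. We use Nash's estimates
\cite{Nash}, which do not depend on a divergence free drift, and a variant of
the device of subtracting a small stochastic convolution \cite{Flandoli}.
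Borell's inequality then gives Gaussian tails, as it does for rough differential
equations in \cite{FO,CLL}. These tails allow us to use Malliavin calculus with
no truncation.

In the second part we estimate the density. The main difficulty is the lower
bound. Cancelling the nonlinearity along a generic path which reaches the value
$y$ takes a force of size $|y|^2$, and this suggests only a bound of order
$\exp(-C|y|^4)$. We follow instead a path made of disjoint radial vortices, along
which the nonlinearity vanishes. This path may be unstable, with growth rates of
order $|y|$. We stabilize it by a feedback on the modes $|k|\lesssim|y|^{1/2}$,
and we use a norm adapted to this cutoff to show that the cost in relative
entropy is $O(|y|^2)$, for every $b>0$. Brouwer's theorem then allows us to hit
$y$ exactly. The combination of low mode feedback with Girsanov's theorem comes
from the ergodic theory of these equations (see e.g. \cite{KS,GMR}), and the
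use of a topological argument for exact control of projections is also known
(see \cite{AKSS,GHM}).

Let $E$ be the space of continuous real functions on $D$ with zero mean. The
initial vorticity is an $E$-valued random variable, independent of $w$, such that
\begin{equation}\label{init}
\E\exp\big(\|\xi_0\|_{L^\infty}^2/M^2\big)\le2
\end{equation}
for some $M>0$. Every deterministic $\xi_0\in E$ is allowed. We prove two theorems.

\begin{theorem}\label{tails}
Assume \eqref{Q} and \eqref{init}. Equation \eqref{mild} has a unique solution
with paths in $C([0,\infty);E)$. For every $T>0$ there is $M'=M'(Q,M,T)$ such that
\[
\sup_{s\ge0}\ \E\exp\Big(\sup_{s\le t\le s+T}\|\xi(t)\|_{L^\infty}^2/M'^2\Big)\le2 .
\]
Invariant probability measures on $E$ exist, and each of them satisfies
\eqref{init} with a constant $M$ depending only on $Q$.
\end{theorem}

\begin{theorem}\label{main}
Assume \eqref{Q} and \eqref{init}. Let $(t_1,x_1),\dots,(t_n,x_n)$ be distinct
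points of $(0,\infty)\times D$. For every $s\ge0$ the random vector
\[
\big(\xi(s+t_1,x_1),\dots,\xi(s+t_n,x_n)\big)
\]
has a density $p_s\in C^\infty(\R^n)$. For all $y\in\R^n$ and all multi-indices $\alpha$,
\begin{equation}\label{bounds}
c\,e^{-C|y|^2}\le p_s(y)\le C\,e^{-c|y|^2},\qquad
|\partial^\alpha p_s(y)|\le C_\alpha\,e^{-c|y|^2}.
\end{equation}
The positive constants $c,C$ depend only on $Q$, $M$ and the points $(t_i,x_i)$,
and $C_\alpha$ depends also on $\alpha$. In particular, under any invariant
measure the values of the vorticity at distinct points of $D$ have a smooth joint
density satisfying \eqref{bounds}.
\end{theorem}

The range $b>0$ is the largest possible one, since for $b\le0$ the stochastic
integral in \eqref{mild} is not a function. The lower bound in \eqref{bounds}
shows that the exponent $2$ in Theorem \ref{tails} is optimal. We do not track
the constants as the points merge, as $t_i\to0$, or as the viscosity vanishes.

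Section \ref{setting} contains the setting and Section \ref{lemmas} some
deterministic lemmas. Theorem \ref{tails} is proved in Section \ref{sec-tails}.
Section \ref{sec-mall} deals with smoothness and the upper bounds, and Section
\ref{sec-lower} with the lower bound. The estimate for the heat equation with
drift is proved in Appendix \ref{app}.

\smallskip
{\small Notation. The letters $c,C$ stand for positive constants whose value may
change at each occurrence. Numbered constants are fixed.}

\section{Mathematical Setting}\label{setting}

\subsection{Spaces and operators}
Let $f_k$ be the Fourier coefficients of $f$ in the basis $(2\pi)^{-1}e^{ik\cdot x}$.
Sums over frequencies always run over $\mathbb Z^2\setminus\{0\}$. We write
$A=-\Delta$, and $W^\sigma$ is the space of real zero mean distributions with
\[
\|f\|_{W^\sigma}^2=\sum_k|k|^{2\sigma}|f_k|^2<\infty .
\]
The same notation is used for vector fields, whose mean is then ignored. We fix
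once and for all $q\in(2,\infty)$ such that $W^{b/2}\subset L^q$. We set
\[
X_T=C([0,T];E),\qquad X_T^0=\{\zeta\in X_T:\zeta(0)=0\},
\]
and $\|\cdot\|_X$ denotes the supremum norm in time and space.

\subsection{The heat kernel}
Let $S(t)=e^{t\Delta}$. For a vector field $G$ and a zero mean function $f$ we put
\[
JG(t)=-\int_0^tS(t-s)\nabla\cdot G(s)\dd s,\qquad \cS f(t)=\int_0^tS(t-s)f(s)\dd s .
\]
The operator $\cS$ is bounded from zero mean functions in $L^2(0,T;L^q)$ to
$X_T^0$. The operator $J$ maps continuous vector fields to $X_T^0$, and
\begin{equation}\label{J}
\|JG(t)\|_{L^\infty}\le C\int_0^t(t-s)^{-1/2}\|G(s)\|_{L^\infty}\dd s .
\end{equation}
Up to a logarithm, such bounds survive the addition of an arbitrarily large
divergence free drift. Define the increasing function $\ell(t)=\sqrt{t\log(e+1/t)}$.

\begin{theorem}\label{drift}
Let $v,G$ be continuous vector fields on $[0,T]\times D$ with $\nabla\cdot v=0$.
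Let $u_0\in E$ and let $f\in L^2(0,T;L^q)$ have zero spatial mean. The mild
solution $u\in X_T$ of
\[
\partial_tu+\nabla\cdot(uv)=\Delta u+f+\nabla\cdot G,\qquad u(0)=u_0,
\]
satisfies, for $0<t\le T$,
\begin{align*}
\|u(t)\|_{L^\infty}\le{}&\min\big\{\|u_0\|_{L^\infty},Ct^{-1/q}\|u_0\|_{L^q}\big\}
+C\ell(t)\sup_{s\le t}\|G(s)\|_{L^\infty}\\
&+\int_0^t\min\big\{\|f(s)\|_{L^\infty},C(t-s)^{-1/q}\|f(s)\|_{L^q}\big\}\dd s ,
\end{align*}
where $C$ depends only on $q$.
\end{theorem}

The proof is in Appendix \ref{app}.

\subsection{The Biot-Savart law}
We have $K=\nabla^\perp\Delta^{-1}$, and we write
\[
B(f,g)=\nabla\cdot(gKf)=Kf\cdot\nabla g .
\]
The Cauchy-Schwarz inequality gives
\begin{equation}\label{K1}
\|Kf\|_{L^\infty}\le\sum_k|k|^{-1}|f_k|\le C\|f\|_{W^{b/2}} .
\end{equation}
The operator $\nabla K$ is bounded on $L^r$ for $1<r<\infty$. Hence, by the
Gagliardo-Nirenberg inequalities,
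\begin{equation}\label{K2}
\|Kf\|_{L^3}\le C\|Kf\|_{L^2}^{2/3}\|f\|_{L^2}^{1/3},\qquad
\|Kf\|_{L^\infty}\le C\|Kf\|_{L^2}^{1/3}\|f\|_{L^\infty}^{2/3}\le C\|f\|_{L^\infty}.
\end{equation}

We attach to the points of Theorem \ref{main} a classical family of steady Euler
flows. Take a smooth radial function $\varphi$ with $\Delta\varphi(0)=1$, supported
in a small disc, so that the supports of $\varphi(\cdot-x_i)$ and
$\varphi(\cdot-x_j)$ are disjoint when $x_i\ne x_j$. Set
$\phi_i=\Delta\varphi(\cdot-x_i)$. The field $K\phi_i=\nabla^\perp\varphi(\cdot-x_i)$
is tangent to the circles centred at $x_i$ and vanishes outside the disc around
$x_i$. Therefore
\begin{equation}\label{vortices}
B(\phi_i,\phi_j)=0,\qquad \phi_i(x_j)=\mathbf 1_{\{x_i=x_j\}}\qquad\text{for all }i,j .
\end{equation}

\subsection{The random forcing term}
By \eqref{Q}, the range of $Q^{1/2}$ is $W^b$, and $|f|_Q=\|Q^{-1/2}f\|_{L^2}$ is
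an equivalent Hilbert norm on it. Let $\cH_T=L^2(0,T;W^b)$, with
$\|f\|_{\cH}^2=\int_0^T|f(t)|_Q^2\dd t$. The integrals
$\cW(f)=\int_0^T\langle f,{\rm d}w\rangle_Q$ form an isonormal process on $\cH_T$.

Let $z(t)=\int_0^tS(t-s)\dd w(s)$. The variance of a linear functional of $z$ is
at most $\lambda$ times its value for $Q=A^{-b}$. Thus, for $0<\gamma<\min\{b,1\}$,
\begin{equation}\label{zk}
\begin{gathered}
\E|z_k(t)-z_k(s)|^2\le C|k|^{-2b}\min\{|t-s|,|k|^{-2}\},\\
\E|z(t,x)-z(s,x')|^2\le C(|t-s|+|x-x'|^2)^\gamma .
\end{gathered}
\end{equation}
By Gaussianity and Kolmogorov's criterion, $z$ is almost surely H\"older continuous
on $[0,T]\times D$ and belongs to $C([0,T];W^\sigma)$ for every $\sigma<b$.

The law of $z$ is a centred Gaussian measure on $X_T^0$ with Cameron-Martin space
$\cS\cH_T$. This space contains all smooth elements of $X_T^0$, so it is dense.
For a Borel set $\mathcal E\subset X_T^0$ and $f\in\cH_T$ we have the
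Cameron-Martin formula
\begin{equation}\label{CM}
\PP(z\in\mathcal E)=\E\big[\mathbf 1_{\mathcal E}(z+\cS f)\,e^{-\cW(f)-\frac12\|f\|_\cH^2}\big]
\end{equation}
and Borell's inequality (see \cite{Borell,Bogachev})
\begin{equation}\label{Borell}
\PP\big(z\in\mathcal E+\{\cS f:\|f\|_\cH\le r\}\big)\ge
\Psi\big(\Psi^{-1}(\PP(z\in\mathcal E))+r\big),\qquad r\ge0,
\end{equation}
where $\Psi$ is the standard normal distribution function.

\section{Some preliminary lemmas}\label{lemmas}

For $\xi_0\in E$ and $\zeta\in X_T^0$ we consider the deterministic equation
\begin{equation}\label{det}
\xi=S(\cdot)\xi_0+J(\xi K\xi)+\zeta .
\end{equation}
It is \eqref{mild} when $\zeta=z$. In the next two lemmas, the constants obtained
for $[0,T]$ are also valid on every shorter interval.

\begin{lemma}\label{apriori}
Equation \eqref{det} has a unique solution $\xi=\Phi(\xi_0,\zeta)\in X_T$. There
are $\varepsilon_T,C_T>0$ such that, whenever $f\in\cH_T$ and
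$\|\zeta-\cS f\|_X\le\varepsilon_T$,
\begin{align}
\|\xi\|_X&\le2\|\xi_0\|_{L^\infty}+C_T(1+\|f\|_\cH),\label{ap1}\\
\|\xi(T)\|_{L^\infty}&\le\big(\tfrac14+CT^{-1/q}\big)\|\xi_0\|_{L^\infty}+C_T(1+\|f\|_\cH),\label{ap2}
\end{align}
with $C$ independent of $T$.
\end{lemma}

\begin{proof}
By \eqref{J}, \eqref{K2} and the contraction principle, there is a unique local
solution, which continues as long as it stays bounded. Put $\zeta'=\zeta-\cS f$,
$u=\xi-\zeta'$ and $v=K\xi$. Then
\[
\partial_tu+\nabla\cdot(uv)=\Delta u+f-\nabla\cdot(\zeta'v),\qquad u(0)=\xi_0 .
\]
Since $q>2$ and $W^b\subset L^q$, Theorem \ref{drift} and \eqref{K2} give, on the
interval of existence,
\[
\|\xi(t)\|_{L^\infty}\le\min\{1,Ct^{-1/q}\}\|\xi_0\|_{L^\infty}+C_T\|f\|_\cH+\varepsilon_T
+C\ell(T)\varepsilon_T\sup_{s\le t}\|\xi(s)\|_{L^\infty}.
\]
Choose $\varepsilon_T\le1$ with $C\ell(T)\varepsilon_T\le1/8$. Absorbing the last
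term gives \eqref{ap1}, and inserting \eqref{ap1} in that term gives \eqref{ap2}.
As $\cS\cH_T$ is dense in $X_T^0$, a suitable $f$ exists for every $\zeta$, so the
solution is global.
\end{proof}

For $\xi\in X_T$ we define the linearized operator on $X_T$,
\[
L_\xi u=u-J(uK\xi+\xi Ku).
\]
By \eqref{J} its Neumann series converges, so $L_\xi$ is invertible. The point of
the next lemma is that the exponent $3/2$ is smaller than $2$.

\begin{lemma}\label{linear}
Let $R=1+\|\xi\|_X$. Then $\|L_\xi^{-1}\|\le\exp(C_TR^{3/2})$. The map $\Phi$ is
Fr\'echet $C^\infty$, and at $\xi=\Phi(\xi_0,\zeta)$ we have
\[
\partial_\zeta\Phi=L_\xi^{-1},\qquad
\|\partial_\zeta^r\Phi\|\le\exp(C_{r,T}R^{3/2}),\quad r\ge1 .
\]
\end{lemma}

\begin{proof}
Let $g\in X_T$ with $\|g\|_X\le1$, and put $u=L_\xi^{-1}g-g$, $v=K\xi$. Then
$u(0)=0$ and
\begin{equation}\label{lin}
\partial_tu+\nabla\cdot(uv)=\Delta u-\nabla\cdot(\xi Ku+G_0),\qquad
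G_0=gv+\xi Kg,\quad\|G_0\|_X\le CR .
\end{equation}
All the fluxes are bounded, so $u\in L^2(0,T;W^1)$ and
$\partial_tu\in L^2(0,T;W^{-1})$. We test \eqref{lin} with $\psi=A^{-1}u$. Since
$Ku\cdot\nabla\psi=0$, $|Ku|=|\nabla\psi|$ and $\nabla\cdot v=0$, integration by
parts gives
\[
\frac12\frac{\rm d}{{\rm d}t}\|Ku\|_{L^2}^2+\|u\|_{L^2}^2
=\sum_{i,j}\int_D\partial_jv_i\,\partial_i\psi\,\partial_j\psi\dd x
+\int_DG_0\cdot\nabla\psi\dd x .
\]
By \eqref{K2} and Young's inequality, the first term on the right is at most
\[
C\|\nabla v\|_{L^3}\|Ku\|_{L^3}^2\le CR\|Ku\|_{L^2}^{4/3}\|u\|_{L^2}^{2/3}
\le\|u\|_{L^2}^2+CR^{3/2}\|Ku\|_{L^2}^2 .
\]
Gronwall's lemma yields $\sup_t\|Ku\|_{L^2}\le\exp(C_TR^{3/2})$. Next, Theorem
\ref{drift} applied to \eqref{lin}, together with \eqref{K2}, gives
\[
\|u\|_X\le C_TR\Big(1+\|u\|_X^{2/3}\sup_t\|Ku\|_{L^2}^{1/3}\Big).
\]
Hence $\|u\|_X\le C_TR+C_TR^3\sup_t\|Ku\|_{L^2}$, which proves the bound on $L_\xi^{-1}$.

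The map $\xi\mapsto\xi-J(\xi K\xi)$ is a continuous polynomial on $X_T$ with
derivative $L_\xi$. By the inverse function theorem and uniqueness, $\Phi$ is
smooth and $\partial_\zeta\Phi=L_\xi^{-1}$. Fix directions $\zeta_1,\dots,\zeta_r$.
For $P\subset\{1,\dots,r\}$ let $\xi_P$ be the derivative of $\Phi$ in the
directions $(\zeta_i)_{i\in P}$. If $|P|\ge2$, differentiating \eqref{det} gives
\[
\xi_P=L_\xi^{-1}\sum_{\emptyset\ne P'\subsetneq P}J(\xi_{P'}K\xi_{P\setminus P'}),
\]
and the remaining bounds follow by induction.
\end{proof}

\begin{lemma}\label{sobolev}
Let $\sigma\ge0$, $\zeta\in X_T^0\cap C([0,T];W^\sigma)$ and $\xi=\Phi(\xi_0,\zeta)$.
Then $\xi\in C((0,T];W^\sigma)$, and $\|\xi(T)\|_{W^\sigma}$ is bounded in terms of
$\sigma$, $T$ and upper bounds for $\|\xi\|_X$ and $\sup_t\|\zeta(t)\|_{W^\sigma}$.
If $\xi_0\in W^\sigma$, then $\xi\in C([0,T];W^\sigma)$.
\end{lemma}

\begin{proof}
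For $r\ge0$, the tame product estimate in $W^r\cap L^\infty$ (see
\cite[Chapter 2]{BCD}) and the smoothing of the heat semigroup give
\[
\|\xi K\xi\|_{W^r}\le C\|\xi\|_{L^\infty}\|\xi\|_{W^r},\qquad
\|S(t)\nabla\cdot G\|_{W^{r+1/2}}\le Ct^{-3/4}\|G\|_{W^r}.
\]
We use these bounds in the identity
\[
\xi(t)-\zeta(t)=S(t-s)(\xi(s)-\zeta(s))-\int_s^tS(t-t')\nabla\cdot(\xi K\xi)(t')\dd t' .
\]
If $\xi$ is bounded in $W^r$ on $[s,T]$, it follows that $\xi$ is continuous in
$W^{\min\{r+1/2,\sigma\}}$ on $(s,T]$, with a bound of the stated type on $[s',T]$
for each $s'>s$. We start from $r=0$ and iterate finitely many times. If
$\xi_0\in W^\sigma$ we can take $s=s'=0$ at every step.
\end{proof}

The last lemma concerns the norms used for the lower bound. For real $N\ge2$ set
\[
\mu(k)=|k|^{b/2}\min\{|k|,N\}^{b/2},\qquad m(k)=\mu(k)\big(1+|k|^2/N^2\big)^{-1/2},
\]
\[
\|f\|_N^2=\sum_k\mu(k)^2|f_k|^2,\qquad |f|_N^2=\sum_km(k)^2|f_k|^2 .
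\]
Let $(\cdot,\cdot)_N$ be the scalar product of $|\cdot|_N$, and let $P_N$ be the
projection on the modes $|k|\le N$. For fixed $N$, the norms $\|\cdot\|_N$ and
$|\cdot|_N$ are equivalent to those of $W^{b/2}$ and $W^{b/2-1}$. From the
definitions, for $b/2\le\sigma\le b$,
\begin{gather}
\max\{\|f\|_{W^{b/2}},|f|_N\}\le\|f\|_N\le N^{b-\sigma}\|f\|_{W^\sigma},\qquad
\|P_Nf\|_{W^b}\le\sqrt2\,|f|_N,\label{N1}\\
(Af,f)_N=N^2\big(\|f\|_N^2-|f|_N^2\big),\qquad
(Af+N^2P_Nf,f)_N\ge\tfrac12N^2\|f\|_N^2,\label{N2}\\
\sum_km(k)^2|k|^{-2b}\le\sum_{|k|\le N}1+N^{b+2}\sum_{|k|>N}|k|^{-b-2}\le CN^2 .\label{N3}
\end{gather}

\begin{lemma}\label{bilinear}
There is $C_1$, depending only on $b$, such that for $f,g\in W^{b/2}$ and
$\psi\in W^{b+4}$,
\begin{align}
|B(f,g)|_N&\le C_1N\|f\|_N\|g\|_N,\label{B1}\\
|(B(\psi,f)+B(f,\psi),f)_N|&\le C_1\|\psi\|_{W^{b+4}}|f|_N^2 .\label{B2}
\end{align}
\end{lemma}

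\begin{proof}
Let $k=j+l$, with $j,k,l$ all nonzero. The weight $\mu$ increases with $|k|$, and
doubling $|k|$ multiplies it by at most $2^b$. Considering the cases $|j|\le|l|$
and $|l|\le|j|$, we find
\[
\frac{m(k)|k|}{|j|}\le N\frac{\mu(k)}{|j|}\le2^bN\Big(\frac{\mu(l)}{|j|}+\frac{\mu(j)}{|l|}\Big).
\]
Since $|B(f,g)_k|\le|k|\sum_{j+l=k}|j|^{-1}|f_j||g_l|$, Young's convolution
inequality, \eqref{K1} and \eqref{N1} give \eqref{B1}.

For \eqref{B2}, note that $\log m$ is a Lipschitz function of $\log|k|$ with constant
$b+1$, whatever $N$ is. Both $|k|/|l|$ and $|l|/|k|$ are at most $2|j|$, and
\[
\big|\log|k|-\log|l|\big|\le\frac{|j|}{\min\{|k|,|l|\}}\le\frac{2|j|^2}{|l|}.
\]
It follows that
\begin{equation}\label{symbol}
m(k)\le C|j|^{b+1}m(l),\qquad |l|\,|m(k)-m(l)|\le C|j|^{b+3}m(l).
\end{equation}
Write $m$ also for the Fourier multiplier. We have $mf\in W^1$ and
$\langle B(\psi,mf),mf\rangle_{L^2}=0$. So the left side of \eqref{B2} equals
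$|\langle h,mf\rangle_{L^2}|$, where
\[
h=\big[mB(\psi,f)-B(\psi,mf)\big]+mB(f,\psi).
\]
By \eqref{symbol},
\[
|h_k|\le\sum_{j+l=k}\Big(\frac{|l|}{|j|}|m(k)-m(l)|+\frac{|j|}{|l|}m(k)\Big)|\psi_j||f_l|
\le C\sum_{j+l=k}|j|^{b+2}|\psi_j|\,m(l)|f_l| .
\]
We conclude by Young's inequality, because
$\sum_j|j|^{b+2}|\psi_j|\le C\|\psi\|_{W^{b+4}}$.
\end{proof}

\section{Gaussian tails of the solution}\label{sec-tails}

By Lemmas \ref{apriori} and \ref{linear}, $\xi=\Phi(\xi_0,z)$ is the unique solution
of \eqref{mild}, and it is an adapted Feller Markov process in $E$. Define
\[
\Lambda=1+\inf\{\|f\|_\cH:\ f\in\cH_T,\ \|z-\cS f\|_X<\varepsilon_T\}.
\]
This is an upper semicontinuous function of $z$. The event
$\{\|z\|_X<\varepsilon_T\}$ has positive probability, because $z$ is a centred
Gaussian element of a separable Banach space. Hence \eqref{ap1} and
\eqref{Borell} give
\begin{equation}\label{Lambda}
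\|\xi\|_X\le2\|\xi_0\|_{L^\infty}+C_T\Lambda,\qquad
\PP(\Lambda>r)\le C_Te^{-r^2/4}\quad(r\ge0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{tails}]
We use the Orlicz norm $[Y]=\inf\{a>0:\E e^{Y^2/a^2}\le2\}$. By \eqref{Lambda},
$[\Lambda]<\infty$. Choose $T_0$ so large that the coefficient of
$\|\xi_0\|_{L^\infty}$ in \eqref{ap2} is at most $1/2$. Applying \eqref{ap2} on
consecutive intervals of length $T_0$, we get
\begin{equation}\label{iter}
\|\xi(jT_0)\|_{L^\infty}\le2^{-j}\|\xi_0\|_{L^\infty}+Y_j,\qquad
Y_j=C_{T_0}\sum_{i=1}^j2^{i-j}\Lambda_i,
\end{equation}
where each $\Lambda_i$ is distributed as $\Lambda$ with $T=T_0$. Thus
$\sup_j[Y_j]\le C$, with $C$ depending only on $Q$. Every interval $[s,s+T]$ lies
in some $[jT_0,(j+1)T_0+T]$. Using \eqref{Lambda} on the latter interval, together
with \eqref{iter}, we obtain the moment bound.

Let $\gamma>0$ be small. We write \eqref{mild} on $[s,s+1]$ and use the moment
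bound, the H\"older continuity of $z$ and the estimate
$\|S(t)\nabla\cdot G\|_{C^\gamma}\le Ct^{-(1+\gamma)/2}\|G\|_{L^\infty}$. This shows
that $\xi(s+1)$ is bounded in probability in $C^\gamma$, uniformly in $s$. By the
Krylov-Bogoliubov theorem there is an invariant measure on $E$.

Finally, suppose only that the law of $\xi_0$ is invariant. By \eqref{iter},
\[
\PP(\|\xi_0\|_{L^\infty}>r+1)\le\PP(\|\xi_0\|_{L^\infty}>2^j)+2e^{-r^2/C^2}.
\]
Letting $j\to\infty$ gives \eqref{init}, with $M$ depending only on $Q$.
\end{proof}

\section{Malliavin calculus for the vorticity}\label{sec-mall}

From now on the points $(t_i,x_i)$ are fixed, constants may depend on them, and
\[
T=\max_it_i,\qquad F=\big(\xi(t_1,x_1),\dots,\xi(t_n,x_n)\big),\qquad R=1+\|\xi\|_X .
\]
We denote by $\cD$ the Malliavin derivative associated with $\cW$, by
$\|\cdot\|_{r,a}$ the norm of $\mathbb D^{r,a}$, and by $\mathbb D^\infty$ the
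intersection of these spaces. The Malliavin matrix is
$\gamma_F=(\langle\cD F_i,\cD F_j\rangle_\cH)_{i,j}$. We use the following
criterion (see \cite[Propositions 2.1.4 and 2.1.5]{Nualart}).

\begin{theorem}\label{criterion}
Suppose that $F_i\in\mathbb D^\infty$ for all $i$ and that $(\det\gamma_F)^{-1}$ has
moments of all orders. Then $F$ has a smooth density $p$, and
\[
|\partial^\alpha p(y)|\le\mathcal N_\alpha\,\PP(|F|\ge|y|)^{1/2}.
\]
Here $\mathcal N_\alpha$ is a polynomial, depending only on $n$ and $\alpha$, in
finitely many of the norms $\|F_i\|_{r,a}$ and $\|(\det\gamma_F)^{-1}\|_{L^a(\Omega)}$.
\end{theorem}

To get the bound in this form, one changes the signs of the $F_i$ so that
$y_i\ge0$, and applies the Cauchy-Schwarz inequality to the integration by parts
formula $\partial^\alpha p(y)=\E[H_\alpha\prod_i\mathbf 1_{\{F_i>y_i\}}]$.

\subsection{Malliavin analysis of the equation}
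In this subsection and the next, $\xi_0$ is deterministic. By \eqref{Lambda}, for
every $a>0$,
\begin{equation}\label{expR}
\E\exp(aR^{3/2})\le C_a\exp\big(C_a\|\xi_0\|_{L^\infty}^{3/2}\big).
\end{equation}

\begin{proposition}\label{Dinf}
We have $F_i\in\mathbb D^\infty$ and
$\|F_i\|_{r,a}\le C_{r,a}\exp(C_{r,a}\|\xi_0\|_{L^\infty}^{3/2})$.
\end{proposition}

\begin{proof}
By Lemma \ref{linear}, $F_i$ is a Fr\'echet smooth function of $z$. At a given
point, its derivative of order $r$ is an $r$-linear form $\Upsilon$ on $X_T^0$ of
norm at most $\exp(C_rR^{3/2})$. Let $(h_j)$ be an orthonormal basis of $\cH_T$
and let $z_1,\dots,z_r$ be independent copies of $z$. For any fixed bounded
$r$-linear form $\Upsilon$,
\[
\sum_{j_1,\dots,j_r}\Upsilon(\cS h_{j_1},\dots,\cS h_{j_r})^2
=\E\,\Upsilon(z_1,\dots,z_r)^2\le\|\Upsilon\|^2\big(\E\|z\|_X^2\big)^r .
\]
Hence, by \eqref{expR}, $F_i$ and the Hilbert-Schmidt norms of all its derivatives
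along the Cameron-Martin space have moments of all orders, with bounds of the
stated form. A Fr\'echet smooth functional with this property lies in
$\mathbb D^\infty$, and these derivatives are its Malliavin derivatives (see
\cite{Sugita} or \cite[Chapter 5]{Bogachev}).
\end{proof}

\subsection{Nondegeneracy condition}
The Malliavin matrix can be bounded from below path by path.

\begin{proposition}\label{nondeg}
Almost surely, the smallest eigenvalue of $\gamma_F$ is at least $\exp(-CR^{3/2})$.
\end{proposition}

\begin{proof}
Let $\tau_0\in(0,1]$ be smaller than all gaps between distinct elements of
$\{0,t_1,\dots,t_n\}$. For a unit vector $a\in\R^n$ and $0<\tau\le\tau_0$ set
\[
\zeta(t)=\sum_ia_i\big(1-|t-t_i|/\tau\big)_+\phi_i,\qquad f=(\partial_t-\Delta)\zeta .
\]
Then $\zeta=\cS f$ and $\|f\|_\cH\le C\tau^{-1/2}$. Since the points are distinct,
\eqref{vortices} gives $\zeta(t_i,x_i)=a_i$. Moreover
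$\langle\cD F_i,f\rangle_\cH=(L_\xi^{-1}\zeta)(t_i,x_i)$, and
\[
L_\xi^{-1}\zeta-\zeta=L_\xi^{-1}J(\zeta K\xi+\xi K\zeta).
\]
The function $\zeta$ vanishes outside a set of times of measure $2n\tau$. By
\eqref{J} and Lemma \ref{linear}, the right side has norm at most
$\sqrt\tau\exp(CR^{3/2})$. Therefore, almost surely and for all $a$ and $\tau$ at once,
\[
C\tau^{-1/2}\Big\|\sum_ia_i\cD F_i\Big\|_\cH\ge\sum_ia_i\langle\cD F_i,f\rangle_\cH
\ge1-\sqrt{n\tau}\exp(CR^{3/2}).
\]
We conclude by taking $\tau=\tau_0(4n)^{-1}\exp(-2CR^{3/2})$.
\end{proof}

\subsection{Smoothness of the density and upper bounds}

\begin{proposition}\label{upper}
Under \eqref{init}, $F$ has a smooth density $p$ with
$|\partial^\alpha p(y)|\le C_\alpha e^{-c|y|^2}$. The constants depend on $\xi_0$
only through $M$.
\end{proposition}

\begin{proof}
By Theorem \ref{criterion}, Propositions \ref{Dinf} and \ref{nondeg}, and
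\eqref{expR}, the conditional law of $F$ given $\xi_0$ has a smooth density
$p^{\xi_0}$ with
\[
|\partial^\alpha p^{\xi_0}(y)|\le C_\alpha\exp\big(C_\alpha\|\xi_0\|_{L^\infty}^{3/2}\big)\,
\PP\big(|F|\ge|y|\,\big|\,\xi_0\big)^{1/2}.
\]
The exponential factor is square integrable by \eqref{init}. So $p=\E p^{\xi_0}$ is
smooth by dominated convergence, and the Cauchy-Schwarz inequality gives
$|\partial^\alpha p(y)|\le C_\alpha\PP(|F|\ge|y|)^{1/2}$. Theorem \ref{tails}
completes the proof.
\end{proof}

\section{Lower bound for the density}\label{sec-lower}

Let $s_1<\dots<s_d$ be the distinct values of the $t_i$, and let $s_0=s_1/2$. Put
$I_j=\{i:t_i=s_j\}$ and $n_j=|I_j|$. Choose polynomials $\chi_1,\dots,\chi_d$ with
$\chi_j(s_l)=\delta_{jl}$ for $0\le l\le d$. Given $y\in\R^n$, we define the
reference path, its force, and the error by
\[
\bar\xi(t)=\sum_{j=1}^d\chi_j(t)\sum_{i\in I_j}y_i\phi_i,\qquad
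\bar f=(\partial_t-\Delta)\bar\xi,\qquad \eta=\xi-\bar\xi .
\]
By \eqref{vortices},
\[
\bar\xi(s_0)=0,\qquad\bar\xi(t_i,x_i)=y_i,\qquad B(\bar\xi,\bar\xi)=0 .
\]
On $[0,T]$, every Sobolev norm of $\bar\xi(t)$ and of $\bar f(t)$ is $O(|y|)$.
With $C_1$ as in Lemma \ref{bilinear}, fix $\theta\in(0,1]$ so small that
$C_1\|\bar\xi(t)\|_{W^{b+4}}\le N^2/8$ on $[0,T]$ whenever
\begin{equation}\label{yN}
|y|\le\theta N^2 .
\end{equation}
We assume \eqref{yN} throughout this section, and we aim at $p(y)\ge e^{-CN^4}$.
No constant below depends on $y$ or $N$. We set
\[
\delta=\frac1{8C_1},\qquad\kappa=\frac15\Big(1-\frac2q\Big)\in\Big(0,\frac15\Big),
\qquad\tau=N^{-2-2\kappa},
\]
and, for $\beta>0$ and $0\le j\le d$,
\[
\cG_j(\beta)=\big\{g\in E\cap W^{b/2}:\ \|g\|_{L^\infty}\le\beta N^2,\
|g-\bar\xi(s_j)|_N\le\delta N/2\big\}.
\]
We pass from $\cG_{j-1}$ to $\cG_j$ in two stages. In both, the initial state
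lies in $W^{b/2}$, so by Lemma \ref{sobolev} the solution has continuous paths in
$W^{b/2}$.

\subsection{Following the reference path}

\begin{lemma}\label{follow}
For every $\beta>0$ there are $\beta',C,N_0$ with the following property. Let
$N\ge N_0$ and $1\le j\le d$, and let $\xi$ start at time $s_{j-1}$ from a
deterministic $g\in\cG_{j-1}(\beta)$. Then there is a deterministic time
$s\in[s_j-2\tau,s_j-\tau]$ such that
\[
\PP\big(\|\xi(s)\|_{L^\infty}\le\beta'N^2,\ \|\eta(s)\|_N\le N^{2\kappa}\big)\ge e^{-CN^4}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: change of measure.} Let
\[
\rho=\inf\{t\ge s_{j-1}:|\eta(t)|_N\ge\delta N\}\wedge s_j,\qquad
h(t)=\mathbf 1_{\{t<\rho\}}\big(\bar f(t)-N^2P_N\eta(t)\big).
\]
The process $h$ is adapted, and it is bounded in $W^b$ by \eqref{N1}. Define
$\tilde\PP$ by
\[
\frac{{\rm d}\tilde\PP}{{\rm d}\PP}=\exp\Big(\int_{s_{j-1}}^{s_j}\langle h,{\rm d}w\rangle_Q
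-\frac12\int_{s_{j-1}}^{s_j}|h|_Q^2\dd t\Big).
\]
By Girsanov's theorem, $\tilde w=w-\int_{s_{j-1}}^\cdot h\dd t$ is a $Q$-Wiener
process under $\tilde\PP$. Since $B(\bar\xi,\bar\xi)=0$, up to time $\rho$ we have
\[
{\rm d}\eta=-\big(A\eta+N^2P_N\eta+B(\bar\xi,\eta)+B(\eta,\bar\xi)+B(\eta,\eta)\big)\dd t
+{\rm d}\tilde w .
\]
We apply It\^o's formula for the square of the norm \cite[Theorem 4.2.5]{LR} to
$Y=|\eta|_N^2$, in the triple $W^{b/2}\subset W^{b/2-1}\subset W^{b/2-2}$. By Lemma
\ref{bilinear} and the choice of $\theta$ and $\delta$,
\[
|(B(\bar\xi,\eta)+B(\eta,\bar\xi)+B(\eta,\eta),\eta)_N|\le\tfrac14N^2\|\eta\|_N^2
\qquad\text{for }t\le\rho .
\]
By \eqref{Q} and \eqref{N3}, the It\^o correction is at most $C_2N^2$ for some
constant $C_2$. With \eqref{N2} we obtain, up to time $\rho$,
\begin{equation}\label{Ito}
{\rm d}Y\le N^2\big(C_2-\tfrac12\|\eta\|_N^2\big)\dd t+{\rm d}\cM,\qquad
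{\rm d}\langle\cM\rangle\le4\lambda Y\dd t .
\end{equation}
Here ${\rm d}\cM=2(\eta,{\rm d}\tilde w)_N$, and the second bound uses $m(k)\le|k|^b$.

\emph{Step 2: estimates under $\tilde\PP$.} Recall that $Y\le\|\eta\|_N^2$ and
$Y(s_{j-1})\le\delta^2N^2/4$. For large $N$, the drift in \eqref{Ito} is negative
whenever $Y\ge\delta^2N^2/4$. On $\{\rho<s_j\}$, consider the last time before
$\rho$ at which $Y=\delta^2N^2/4$. From that time to $\rho$, the martingale $\cM$
must increase by at least $3\delta^2N^2/4$. Since
$\langle\cM\rangle_\rho\le CN^2$, Doob's inequality gives
\begin{equation}\label{exit}
\tilde\PP(\rho<s_j)\le CN^{-2}.
\end{equation}
Multiplying $Y$ by $e^{N^2t/2}$, stopping at $t\wedge\rho$ and using \eqref{Ito},
we also get
\begin{equation}\label{EY}
\tilde\E\big[Y(t)\mathbf 1_{\{t<\rho\}}\big]\le\delta^2N^2e^{-N^2(t-s_{j-1})/2}+2C_2 .
\end{equation}
For large $N$, the right side is bounded by a constant at $t=s_j-2\tau$.
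Integrating \eqref{Ito} from that time, and using $N^2\tau\le1$, we find
\[
N^2\int_{s_j-2\tau}^{s_j-\tau}\tilde\E\big[\|\eta(t)\|_N^2\mathbf 1_{\{t<\rho\}}\big]\dd t\le C .
\]
So at some time $s$ in this interval the integrand is at most
$C/(N^2\tau)=CN^{2\kappa}$. By Chebyshev's inequality and \eqref{exit}, the event
$\mathcal A=\{\|\eta(s)\|_N\le N^{2\kappa}\}$ satisfies
$\tilde\PP(\mathcal A)\ge1/2$ for large $N$.

\emph{Step 3: return to $\PP$.} By \eqref{N1} and \eqref{EY}, the relative entropy
of $\tilde\PP$ with respect to $\PP$ is
\[
H=\frac12\tilde\E\int_{s_{j-1}}^{s_j}|h|_Q^2\dd t
\le CN^4\Big(1+\int_{s_{j-1}}^{s_j}\tilde\E\big[Y(t)\mathbf 1_{\{t<\rho\}}\big]\dd t\Big)\le CN^4 .
\]
Jensen's inequality on $\mathcal A$ and on its complement gives
$\tilde\PP(\mathcal A)\log(1/\PP(\mathcal A))\le H+\log2$. Hence
$\PP(\mathcal A)\ge e^{-C_3N^4}$ for some constant $C_3$. Finally, by
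\eqref{Lambda} we can choose $\beta'$ so large that
$\PP(\|\xi(s)\|_{L^\infty}>\beta'N^2)\le\frac12e^{-C_3N^4}$. The claim follows.
\end{proof}

\subsection{Reaching the prescribed values}

\begin{lemma}\label{land}
For every $\beta'>0$ there are $\beta'',C,N_0$ with the following property. Let
$N\ge N_0$, $1\le j\le d$ and $s\in[s_j-2\tau,s_j-\tau]$. Let $\xi$ start at time
$s$ from a deterministic $g\in E\cap W^{b/2}$ such that
\[
\|g\|_{L^\infty}\le\beta'N^2,\qquad\|g-\bar\xi(s)\|_N\le N^{2\kappa}.
\]
Then, for all $r\in(0,1]$,
\[
\PP\Big(\xi(s_j)\in\cG_j(\beta''),\ \max_{i\in I_j}|\xi(s_j,x_i)-y_i|\le r\Big)
\ge r^{n_j}e^{-CN^4}.
\]
\end{lemma}

\begin{proof}
In this proof $z,\Phi,\cS,\cW$ and the path norms refer to the interval
$I=[s,s_j]$, and $N$ is large.

\emph{Step 1: a family of shifts.} For $a$ in the ball
$\mathcal B=\{a\in\R^{I_j}:|a|\le N^{1-\kappa}\}$ put
\[
\zeta_a(t)=\frac{t-s}{s_j-s}\sum_{i\in I_j}a_i\phi_i,\qquad
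f_a=(\partial_t-\Delta)\zeta_a,\qquad\xi^a=\Phi(g,z+\zeta_a).
\]
Then $\zeta_a=\cS f_a$ and $\|f_a\|_\cH\le C|a|\tau^{-1/2}\le CN^2$. By \eqref{zk},
for $t\in I$,
\[
\E\|z(t)\|_N^2\le CN^2\tau+CN^b\sum_{|k|>N}|k|^{-b-2}\le C .
\]
Moreover $z$ is H\"older continuous with $z(s)=0$, and $f_a$ is linear in $a$. Hence
there is an event $\Omega_0$ with $\PP(\Omega_0)\ge1/2$ on which
\begin{equation}\label{good}
\|z\|_X\le\frac1{\log N},\qquad\|z(s_j)\|_N^2+\frac1\tau\int_I\|z\|_N^2\dd t\le C,\qquad
\sup_{a\in\mathcal B}|\cW(f_a)|\le CN^2 .
\end{equation}
We now fix an outcome in $\Omega_0$. All estimates will be uniform in $a\in\mathcal B$.

Lemma \ref{apriori}, used with $f=f_a$, gives $\|\xi^a\|_X\le\beta''N^2$ for some
$\beta''$. By Lemma \ref{linear} and the convexity of $\mathcal B$,
\begin{equation}\label{Lip}
\|\xi^a-\xi^{a'}\|_X\le e^{CN^3}|a-a'|,\qquad a,a'\in\mathcal B .
\end{equation}
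Write $\psi=\bar\xi+\zeta_a$ and $u=\xi^a-\psi-z$. Then
$\|\psi\|_{W^{b+4}}\le CN^2$ and $\|u(s)\|_N\le N^{2\kappa}$. Since
$B(\psi,\psi)=0$ by \eqref{vortices},
\begin{equation}\label{ueq}
\partial_tu+Au=-\bar f-B(\psi,u+z)-B(u+z,\psi)-B(u+z,u+z).
\end{equation}

\emph{Step 2: energy estimate.} Take the product $(\cdot,\cdot)_N$ of \eqref{ueq}
with $u$. We use \eqref{B2} for $B(\psi,u)+B(u,\psi)$ and \eqref{B1} for the other
bilinear terms. With \eqref{N2} this gives
\begin{multline*}
\frac12\frac{\rm d}{{\rm d}t}|u|_N^2+N^2\|u\|_N^2\le CN^2|u|_N^2\\
+|u|_N\big(CN^2+CN^3\|z\|_N+2C_1N\|z\|_N^2+2C_1N\|u\|_N^2\big).
\end{multline*}
Let $I'\subset I$ be the largest interval starting at $s$ on which
$|u|_N\le\delta N$. On $I'$ we have $2C_1N|u|_N\le N^2/4$, and so
\[
\frac{\rm d}{{\rm d}t}|u|_N^2+N^2\|u\|_N^2\le CN^2|u|_N^2+CN^3(1+\|z\|_N^2)|u|_N .
\]
Put $U=\sup_{I'}|u|_N$. Integrating and using \eqref{good}, we get
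\[
U^2+N^2\int_{I'}\|u\|_N^2\dd t\le2N^{4\kappa}+CN^{-2\kappa}U^2+CN^{1-2\kappa}U .
\]
As $\kappa<1/4$, this implies $U\le CN^{1-2\kappa}<\delta N$. Hence $I'=I$, and
\begin{equation}\label{uN}
\sup_I|u|_N\le CN^{1-2\kappa},\qquad\int_I\|u\|_N^2\dd t\le CN^{-4\kappa}.
\end{equation}
In particular $|\xi^a(s_j)-\bar\xi(s_j)|_N=|(u+z+\zeta_a)(s_j)|_N\le CN^{1-\kappa}$.
Therefore $\xi^a(s_j)\in\cG_j(\beta'')$ for every $a\in\mathcal B$.

\emph{Step 3: uniform estimate.} Let $v=K\xi^a$, so that $\|v\|_X\le CN^2$.
Equation \eqref{ueq} can be rewritten as
\[
\partial_tu+\nabla\cdot(uv)=\Delta u-\bar f-K(u+z)\cdot\nabla\psi-\nabla\cdot(zv).
\]
We apply Theorem \ref{drift}. Using $W^{b/2}\subset L^q$, \eqref{K1}, \eqref{good}
and \eqref{uN}, we obtain
\begin{align*}
\|u(s_j)\|_{L^\infty}&\le C\tau^{-1/q}N^{2\kappa}+CN^2\int_I(1+\|u\|_N+\|z\|_N)\dd t
+C\ell(2\tau)\frac{N^2}{\log N}\\
&\le CN^{1-2\kappa}+CN^{1-3\kappa}+C\frac{N^{1-\kappa}}{\sqrt{\log N}} .
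\end{align*}
For the first term we used $(2+2\kappa)/q+2\kappa\le2/q+3\kappa=1-2\kappa$. Now set
\[
e_i(a)=\xi^a(s_j,x_i)-y_i-a_i=(u+z)(s_j,x_i),\qquad i\in I_j .
\]
The map $e$ is continuous, and we have shown that $|e(a)|\le N^{1-\kappa}/2$ on
$\mathcal B$. By Brouwer's theorem $-e$ has a fixed point $a^*$. Thus
$|a^*|\le N^{1-\kappa}/2$ and $\xi^{a^*}(s_j,x_i)=y_i$ for all $i\in I_j$.

\emph{Step 4: averaging over the shifts.} Write the event in the statement as
$\{z\in\mathcal E\}$, where $\mathcal E$ is a Borel set of paths. By Steps 2 and 3
and \eqref{Lip}, on $\Omega_0$ the set $\{a\in\mathcal B:z+\zeta_a\in\mathcal E\}$
contains the ball of centre $a^*$ and radius $re^{-CN^3}$. We integrate
\eqref{CM}, with $f=f_a$, over $\mathcal B$. By Fubini's theorem and \eqref{good},
\[
|\mathcal B|\,\PP(z\in\mathcal E)\ge
e^{-CN^4}\,\E\Big[\mathbf 1_{\Omega_0}\int_{\mathcal B}\mathbf 1_{\mathcal E}(z+\zeta_a)\dd a\Big]
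\ge c\,e^{-CN^4}\big(re^{-CN^3}\big)^{n_j}.
\]
Since $|\mathcal B|\le CN^n$, the lemma is proved.
\end{proof}

\subsection{Two-sided bounds for the density}
It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{tails}, the variables $\xi(s)$, $s\ge0$, satisfy \eqref{init} with
a common constant, and so does every invariant measure. By the Markov property it
is therefore enough to treat $s=0$, with constants depending on $\xi_0$ only
through $M$. Proposition \ref{upper} gives the smoothness of $p=p_0$ and the
upper bounds.

For the lower bound let $\sigma=\max\{b/2,b-1/2\}<b$. By Theorem \ref{tails} and
Lemma \ref{sobolev}, with probability at least $1/2$ we have
$\|\xi(s_0)\|_{L^\infty}+\|\xi(s_0)\|_{W^\sigma}\le C$. On this event
$|\xi(s_0)|_N\le CN^{1/2}$ by \eqref{N1}. Since $\bar\xi(s_0)=0$, for large $N$
\[
\PP\big(\xi(s_0)\in\cG_0(1)\big)\ge1/2 .
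\]
Set $\beta_0=1$. Lemmas \ref{follow} and \ref{land}, joined by the Markov property
at the deterministic time given by the former, provide successively
$\beta_1,\dots,\beta_d$ with the following property. For large $N$, every
$g\in\cG_{j-1}(\beta_{j-1})$ and every $r\in(0,1]$,
\[
\PP\Big(\xi(s_j)\in\cG_j(\beta_j),\ \max_{i\in I_j}|F_i-y_i|\le r\ \Big|\ \xi(s_{j-1})=g\Big)
\ge r^{n_j}e^{-CN^4}.
\]
We now use the Markov property at $s_0,\dots,s_{d-1}$. We find $N_0$ such that,
for $N\ge N_0$, $|y|\le\theta N^2$ and $r\in(0,1]$,
\[
\PP\Big(\max_{1\le i\le n}|F_i-y_i|\le r\Big)\ge\tfrac12r^ne^{-CN^4}.
\]
Divide by $(2r)^n$ and let $r\to0$. As $p$ is continuous,
$p(y)\ge2^{-n-1}e^{-CN^4}$. For arbitrary $y\in\R^n$, the choice
$N^2=\max\{N_0^2,|y|/\theta\}$ gives $p(y)\ge ce^{-C|y|^2}$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{drift}}\label{app}

Both the kernel bound and the use of entropy below go back to Nash \cite{Nash}.

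We mollify $u_0,f$ in space and $v,G$ in space and time. This does not increase
the norms in the statement, and the mild solutions converge uniformly by
\eqref{J} and the singular Gronwall lemma. So we may assume that the data have
this regularity.

Let $g$ be a zero mean solution of $\partial_tg+v\cdot\nabla g=\Delta g$. Its $L^1$
norm does not increase. Nash's inequality
$\|g\|_{L^2}^2\le C\|g\|_{L^1}\|\nabla g\|_{L^2}$ and $\nabla\cdot v=0$ give
\[
\frac{\rm d}{{\rm d}t}\|g\|_{L^2}^2=-2\|\nabla g\|_{L^2}^2
\le-c\,\|g(0)\|_{L^1}^{-2}\|g\|_{L^2}^4 .
\]
Hence the propagator over a time span $r$, composed with the projection on zero
mean functions, maps $L^1$ to $L^2$ with norm at most $Cr^{-1/2}$. The adjoint
equation has the same form, so the same bound holds from $L^2$ to $L^\infty$. By
composition, the norm from $L^1$ to $L^\infty$ is at most $C/r$.

Fix $(t,x)$, and let $\Gamma_r$, $0<r\le t$, solve
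\[
\partial_r\Gamma_r-v(t-r)\cdot\nabla\Gamma_r=\Delta\Gamma_r,\qquad\Gamma_0=\delta_x .
\]
Each $\Gamma_r$ is a smooth positive probability density, and
$\|\Gamma_r-|D|^{-1}\|_{L^\infty}\le C/r$ by the above. By interpolation,
$\|\Gamma_r-|D|^{-1}\|_{L^{q/(q-1)}}\le Cr^{-1/q}$. Thus, for every zero mean
function $g$,
\begin{equation}\label{A1}
|\langle\Gamma_r,g\rangle|\le\min\big\{\|g\|_{L^\infty},Cr^{-1/q}\|g\|_{L^q}\big\}.
\end{equation}
The entropy $H(r)=\int_D\Gamma_r\log(|D|\Gamma_r)$ lies between $0$ and
$\log(1+C/r)$. Since $\nabla\cdot v=0$, the Cauchy-Schwarz inequality gives
\[
-H'(r)=\int_D\frac{|\nabla\Gamma_r|^2}{\Gamma_r}\ge\|\nabla\Gamma_r\|_{L^1}^2 .
\]
Therefore $\int_r^{2r}\|\nabla\Gamma_{r'}\|_{L^1}\dd r'\le\sqrt{r\log(1+C/r)}$.
Summing over $r=2^{-i}t$, $i\ge1$, we obtain
\begin{equation}\label{A2}
\int_0^t\|\nabla\Gamma_r\|_{L^1}\dd r\le C\ell(t).
\end{equation}
The theorem follows from \eqref{A1}, \eqref{A2} and Duhamel's formula
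\[
u(t,x)=\langle\Gamma_t,u_0\rangle+\int_0^t\langle\Gamma_{t-s},f(s)\rangle\dd s
-\int_0^t\langle\nabla\Gamma_{t-s},G(s)\rangle\dd s .
\]
\hfill$\square$

\end{document}
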